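\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oC}{\overline{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Vanishing Flats as a Complete Invariant: Recovering Bent Functions and Dembowski-Ostrom Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
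Li, Meidl, Polujan, Pott, Riera and St\u anic\u a proved that CCZ-equivalent functions have isomorphic partial quadruple systems of vanishing flats. We prove the converse for several large classes of functions $f:\F_2^n\to\F_2^m$, in the strong sense that every isomorphism to the system of any other function is induced by a CCZ-equivalence. First, the converse holds for every Boolean or vectorial bent function. Secondly, it holds for every function of linearity at most $2^{n-m-2}$, and this bound is optimal up to a constant factor. Thirdly, it holds for almost all Dembowski-Ostrom polynomials over $\F_{2^n}$. More generally, it holds for almost all quadratic functions up to a sharp threshold, located at $2^{2n-m}=3n^2$.
\end{abstract}

\section{Introduction}

This paper asks how much of a function can be recovered from its vanishing flats. We allow the input and output dimensions to differ, and call a map $f:\F_2^n\to\F_2^m$ an \emph{$(n,m)$-function}. Polynomials over $\F_{2^n}$ are the case $m=n$.

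We begin with notation. Throughout, $n\ge2$, $m\ge1$, $q=2^n$ and $G=\F_2^n\times\F_2^m$. The \emph{graph} of $f$ is $S_f=\{(x,f(x))\mid x\in\F_2^n\}$. Two functions are \emph{CCZ-equivalent} if an affine permutation of $G$ maps one graph onto the other. They are \emph{EA-equivalent} if this permutation can be chosen so that its linear part preserves $\{0\}\times\F_2^m$. The \emph{Walsh values} of $f$ are the sums
$$
\sum_{x\in\F_2^n}(-1)^{a\cdot x+b\cdot f(x)},\qquad a\in\F_2^n,\quad b\in\F_2^m\setminus\{0\}.
$$
The multiset of their absolute values is a CCZ-invariant, and its largest member is the \emph{linearity} $\cL(f)$. We write $\partial_af(x)=f(x+a)+f(x)$, and call $f$ \emph{bent} if $\partial_af$ is balanced for all $a\ne0$. We call $f$ \emph{quadratic} if its algebraic degree is at most two. Up to affine terms, the quadratic $(n,n)$-functions are the \emph{Dembowski-Ostrom} (DO) polynomials $\sum_{0\le i<j<n}c_{ij}x^{2^i+2^j}$.

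A \emph{vanishing flat} of $f$ is a $2$-dimensional affine subspace of $\F_2^n$ on which the values of $f$ add up to zero. These flats form the block set $\VB_f$ of the \emph{partial quadruple system} $(\F_2^n,\VB_f)$. Li et al.\ introduced this system and proved the following theorem for $m=n$. The same proof works for all $m$, see also \cite{MPP}.

\begin{result}[{\cite[Theorem II.1]{LMP}}]\label{res-inv}
An affine permutation of $G$ that maps $S_f$ onto $S_g$ induces an isomorphism from $(\F_2^n,\VB_f)$ to $(\F_2^n,\VB_g)$.
\end{result}

We say that $f$ is \emph{determined by its vanishing flats} if every $(n,m)$-function with an isomorphic system is CCZ-equivalent to $f$. An isomorphism here is an arbitrary bijection of the points that induces a bijection of the blocks, and it need not respect any linear structure. Not every function is determined. For instance, all almost perfect nonlinear functions have the empty block set.

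Two lines of earlier work are close to this problem. The first uses codes. The CCZ-class of $f$ is encoded by a linear code $C_f$, defined in Section~\ref{sec2}, see \cite{EP}, and the vanishing flats are the words of weight four in its dual. For bent functions they form $2$-designs \cite{TDX}. Meidl, Polujan and Pott \cite{MPP} characterized bentness by this property and studied these designs as invariants. To our knowledge, the bent case of our problem originates with them. The second line concerns Freiman homomorphisms, which are maps preserving additive quadruples. Fiz Pontiveros \cite{FP} and Conlon and Gowers \cite{CG} showed that such maps are affine on sufficiently dense random sets whose elements are chosen independently. This does not cover DO polynomials, whose graphs have $2^n$ points but depend on fewer than $n^3$ bits.

We strengthen Result~\ref{res-inv} to an equivalence, with no assumption on $g$, in the following cases.
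\begin{itemize}
\item[(1)] The function $f$ is bent (Theorem~\ref{thm-bent}).
\item[(2)] We have $\cL(f)\le2^{n-m-2}$ (Theorem~\ref{thm-lin}). The bound cannot be raised to $2^{n-m+4}$ (Proposition~\ref{prop-sharp}).
\item[(3)] The function $f$ is a Gold function $x^{2^t+1}$ with $\gcd(n,t)>1$ and $n\le3\gcd(n,t)$ (Theorem~\ref{thm-gold}).
\item[(4)] The function $f$ is a DO polynomial outside a set of proportion $o(1)$. The same holds for quadratic $(n,m)$-functions whenever $2^{2n-m}\ge(3+\eps)n^2$, and the constant $3$ is optimal (Theorem~\ref{thm-DO}).
\end{itemize}

Section~\ref{sec2} defines a property called rigidity and shows that it implies the converse of Result~\ref{res-inv}. Section~\ref{sec3} treats cases (1) and (2), and Section~\ref{sec4} treats cases (3) and (4). Section~\ref{sec5} lists what remains open.

\section{Rigid functions and their partial quadruple systems}\label{sec2}

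In this section, we reduce the problem to a comparison of two codes. Let $C_f$ be the space of Boolean functions $a\cdot x+b\cdot f(x)+c$ on $\F_2^n$. Let $\oC_f$ be the space of all Boolean functions whose sum over each vanishing flat of $f$ is zero. Then $C_f\subseteq\oC_f$. For $S\subseteq G$, we write $kS$ for the set of sums of $k$ elements of $S$, with repetitions allowed.

\begin{definition}
The function $f$ is \emph{rigid} if $\oC_f=C_f$ and $4S_f$ is a linear subspace of $G$.
\end{definition}

The first condition says that $C_f^\perp$ is generated by its words of weight four. Equivalently, every Freiman homomorphism from $S_f$ to $\F_2$ is affine.

\begin{theorem}\label{thm-rigid}
Let $f$ be rigid and let $g$ be any $(n,m)$-function. A permutation $\pi$ of $\F_2^n$ is an isomorphism from $(\F_2^n,\VB_f)$ to $(\F_2^n,\VB_g)$ if and only if there is an affine permutation $A$ of $G$ with
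\begin{equation}\label{eqn-A}
A(x,f(x))=(\pi(x),g(\pi(x)))\quad\text{for all }x\in\F_2^n.
\end{equation}
In particular, $f$ is determined by its vanishing flats.
\end{theorem}
\begin{proof}
One direction is Result~\ref{res-inv}. Conversely, let $\pi$ be an isomorphism. Each coordinate of the right side of \eqref{eqn-A} lies in $\oC_f=C_f$. Hence \eqref{eqn-A} holds for some affine map $A:G\to G$.

The subspace $4S_f$ is the direction of the affine hull of $S_f$. Suppose that the linear part of $A$ annihilates $w=\sum_{i=1}^4(x_i,f(x_i))$. Then the points $\pi(x_i)$ coincide in pairs or form a vanishing flat of $g$. Accordingly, the $x_i$ coincide in pairs or form a vanishing flat of $f$, and so $w=0$. Thus $A$ is injective on the affine hull of $S_f$, and its restriction to this hull extends to an affine permutation of $G$.
\end{proof}

\begin{remark}
If $4S_f=G$, then $A$ is unique. The automorphism group of the partial quadruple system of a rigid $f$ is then the stabilizer of $S_f$ in the affine group of $G$.
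\end{remark}

\section{Partial quadruple systems of bent functions and functions of small linearity}\label{sec3}

In this section, we write $S=S_f$ and $\lambda=2^{n-m}$, and regard each $h\in\oC_f$ as a function on $S$. The sum of $h$ over any four elements of $S$ with sum zero vanishes, whether or not they are distinct. Hence
$$
\theta(s+s')=h(s)+h(s')\qquad(s,s'\in S)
$$
is a well-defined function on $2S$.

For $w\in G$, let $\Gamma_w$ be the graph on $S$, with loops allowed, in which $s$ and $s'$ are adjacent if $s+s'+w\in S$. Give each nonisolated vertex $s$ the \emph{label} $h(s)+\theta(w+s)$. This is the sum of $h$ over any triple from $S$ that contains $s$ and adds up to $w$. Therefore adjacent vertices have the same label. If $w\in S$, then all labels equal $h(w)$.

\subsection{Bent Functions}

We use Nyberg's theorem \cite{N} that every bent $(n,m)$-function has $m\le n/2$.

\begin{theorem}\label{thm-bent}
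Every bent $(n,m)$-function is rigid.
\end{theorem}
\begin{proof}
Put $N=\{0\}\times\F_2^m$. The number of pairs $(s,s')\in S^2$ with $s+s'=z$ is $q$ for $z=0$, is $0$ for $z\in N\setminus\{0\}$, and is $\lambda$ for $z\notin N$. In particular, $3S=4S=G$.

Let $h\in\oC_f$. We claim that only one label occurs in each $\Gamma_w$. We may assume $w\notin S$. Then $\Gamma_w$ has one isolated vertex, and all other vertices have degree $\lambda$. Suppose that both label classes $P_0$ and $P_1$ are nonempty. Define $u:S\to\mathbb R$ to be $1/|P_0|$ on $P_0$, $-1/|P_1|$ on $P_1$, and $0$ at the isolated vertex. Put
$$
U(z)=\sum_{s\in S}u(s)1_S(z+s)\qquad(z\in G).
$$
There is no edge between $P_0$ and $P_1$, so $U(w+s)=\lambda u(s)$ for all $s\in S$. Since $\sum_su(s)=0$, we obtain
$$
\lambda^2\sum_su(s)^2\le\sum_{z\in G}U(z)^2
=q\sum_su(s)^2+\lambda\sum_{s\ne s'}u(s)u(s')=(q-\lambda)\sum_su(s)^2 .
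$$
This is impossible, because $m\le n/2$ gives $\lambda^2\ge q$.

By the claim, $\psi(s_1+s_2+s_3)=h(s_1)+h(s_2)+h(s_3)$ defines a function $\psi$ on $G$ that extends $h$. Let $s\ne s'$ lie in $S$, and let $w\in G$. As $s+s'\notin N$, one of $w+s$ and $w+s'$ lies outside $N$, say the first. Then $w=s+s_2+s_3$ for some $s_2,s_3\in S$, and
$$
\psi(w+s+s')=h(s')+h(s_2)+h(s_3)=\psi(w)+h(s)+h(s').
$$
Thus $\partial_z\psi$ is constant for each $z\in2S$. These directions span $G$, so $\psi$ is affine and $h\in C_f$.
\end{proof}

\begin{corollary}
Two bent $(n,m)$-functions are EA-equivalent if and only if their designs of vanishing flats are isomorphic. The incidence matrix of such a design has rank $2^n-n-m-1$ over $\F_2$.
\end{corollary}
\begin{proof}
For bent functions, CCZ-equivalence coincides with EA-equivalence \cite{KP}, since the linear part of an equivalence preserves $G\setminus2S=N\setminus\{0\}$. Now apply Theorems~\ref{thm-rigid} and~\ref{thm-bent}. The null space of the incidence matrix is $\oC_f=C_f$, which has dimension $n+m+1$.
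\end{proof}

\subsection{Functions of Small Linearity}

Without bentness, the graphs $\Gamma_w$ need not be regular. We replace the exact computation above by the expander mixing argument \cite{AC} and by the Fourier argument from linearity testing \cite{BCHKS}.

\begin{theorem}\label{thm-lin}
Every $(n,m)$-function $f$ with $\cL(f)\le2^{n-m-2}$ is rigid.
\end{theorem}
\begin{proof}
For $P,P'\subseteq S$ of sizes $pq$ and $p'q$, let $e_w(P,P')$ be the number of pairs in $P\times P'$ that are adjacent in $\Gamma_w$. Every nontrivial character of $G$ has a sum over $S$ of absolute value at most $\lambda/4$. Fourier expansion, the Cauchy-Schwarz inequality and Parseval's identity give
\begin{equation}\label{eqn-mix}
\left|\frac{e_w(P,P')}{q\lambda}-pp'\right|\le\frac{\sqrt{pp'}}4 .
\end{equation}
In particular, $e_w(S,S)\ge\frac34q\lambda$ for all $w$, so $3S=4S=G$. Also, $e_w(P,P')=0$ implies $pp'\le\frac1{16}$.

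Let $h\in\oC_f$, and let $\psi(w)$ be a most frequent label in $\Gamma_w$. At most $q/16$ vertices are isolated, so at least $\frac{15}{32}q$ vertices have this label. They are adjacent to none of the remaining vertices, which therefore number at most $\frac2{15}q$. Extend $\theta$ by zero to $G$, and let $\Psi(\chi)$ and $\Theta(\chi)$ be the normalized Fourier coefficients of $(-1)^\psi$ and $(-1)^\theta$. Then
$$
\frac{11}{15}\le\E_{w\in G,\,s\in S}(-1)^{\psi(w)+\theta(w+s)+h(s)}
=\sum_\chi\Psi(\chi)\Theta(\chi)\,\E_{s\in S}(-1)^{h(s)}\chi(s).
$$
Since $\sum_\chi|\Psi(\chi)\Theta(\chi)|\le1$, one of the averages on the right has absolute value at least $\frac{11}{15}$. After adding an element of $C_f$ to $h$, we may thus assume that the support $P$ of $h$ has size at most $\frac2{15}q$.

Suppose that there is some $w\in P$. The sum of $h$ over any triple adding up to $w$ is $1$, so each such triple meets $P$. By \eqref{eqn-mix},
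$$
\frac34\le\frac{e_w(S,S)}{q\lambda}\le\frac{3e_w(P,S)}{q\lambda}\le3\left(\frac2{15}+\frac14\sqrt{\frac2{15}}\right)<0.68,
$$
a contradiction. Hence $P$ is empty, and $\oC_f=C_f$.
\end{proof}

The next construction shows that only the constant factor can be improved. It is modelled on triangle-free pseudorandom Cayley graphs, due to Alon \cite{A} and in a variant form to Kopparty. It uses functions that are linear on the lines of a spread, as in \cite{CM}.

\begin{proposition}\label{prop-sharp}
For $4\le m\le n/2+2$, there are two CCZ-inequivalent $(n,m)$-functions of linearity at most $2^{n-m+4}$ with the same vanishing flats.
\end{proposition}
\begin{proof}
Let $Q=2^{m-2}\ge4$ and $K=\F_Q$, with absolute trace $\Tr$. Assume first that $n=2(m-2)$, and identify $\F_2^n$ with $K^2$. Let $p_1(r)=r^3$, and let $p_2$ be a quartic with four distinct roots in $K$. For $x,y,r\in K$, put
$$
g_i(x,r^2x)=\Tr(xp_i(r)),\qquad g_i(0,y)=0,\qquad F(x,y)=(xy,g_1(x,y),g_2(x,y)).
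$$
Then $F$ is additive on each $K$-line through the origin. Let $f_1$ and $f_2$ agree with $F$ away from the origin, and put $f_1(0)=(0,1,0)$ and $f_2(0)=(0,0,1)$.

If $xy$ has sum zero on a $2$-flat through the origin, then the flat lies in a $K$-line. The sum of $f_i$ over it is then $f_i(0)\ne0$. So the origin lies in no vanishing flat of either function, and $\VB_{f_1}=\VB_{f_2}$.

Summing line by line, the Walsh value of $F$ belonging to $\Tr(ux+vy+b^2xy)+\beta_1g_1+\beta_2g_2$ is
$$
Q\Big(\big|\{r\in K\mid \beta_1p_1(r)+\beta_2p_2(r)+vr^2+br+u=0\}\big|+1_{v=0}-1\Big).
$$
For $(b,\beta_1,\beta_2)\ne0$, it lies between $-Q$ and $4Q$, and it is at most $3Q$ if $\beta_2=0$. The corresponding value for $f_i$ is smaller by $2\beta_i$. Hence $\cL(f_i)\le4Q=2^{n-m+4}$. For $f_1$, the choice $u=v=b=\beta_1=0$, $\beta_2=1$ gives the value $4Q$. For $f_2$, every Walsh value is congruent to $2$ modulo $4$ or has absolute value at most $3Q$. So $f_1$ and $f_2$ are inequivalent.

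For larger $n$, compose both functions with a linear surjection $\F_2^n\to K^2$. A flat now vanishes exactly when its image has fewer than four points or is a vanishing flat. The nonzero Walsh values are multiplied by $2^n/Q^2$, so all the assertions persist.
\end{proof}

\section{Partial quadruple systems of Gold functions and Dembowski-Ostrom polynomials}\label{sec4}

In this section, $f$ is quadratic, with \emph{polar form}
$$
B_f(x,y)=f(x+y)+f(x)+f(y)+f(0).
$$
This form is alternating and bilinear. The vanishing flats are the cosets of the $2$-dimensional subspaces on which it is zero, see \cite[Theorem III.8]{LMP}. We use three consequences of these definitions.
\begin{itemize}
\item[(Q1)] A quadratic Boolean function lies in $C_f$ if and only if its polar form is $b\cdot B_f$ for some $b\in\F_2^m$.
\item[(Q2)] The space $\oC_f$ is translation invariant, and hence closed under derivatives. If it contains a function of degree at least three, then it contains one of degree exactly three.
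\item[(Q3)] The points of $S_f$ above $a,y,z,y+z$ add up to $(a,f(a)+f(0)+B_f(y,z))$. So $4S_f=G$ if $B_f$ is onto.
\end{itemize}

\subsection{Gold Functions}

\begin{theorem}\label{thm-gold}
Let $f(x)=x^{2^t+1}$ over $\F_{2^n}$, where $1\le t<n$ and $s=\gcd(n,t)>1$. Then $f$ is rigid if and only if $n\le3s$.
\end{theorem}
\begin{proof}
Let $K=\F_{2^s}$, with absolute trace $\Tr$, and let $k=n/s$. The form $B_f$ is $K$-bilinear and vanishes exactly on the $K$-dependent pairs, see \cite[Theorem III.4]{LMP}. So $h\in\oC_f$ if and only if $\partial_a\partial_{za}h=0$ for all $a\in\F_{2^n}$ and $z\in K$.

Let such an $h$ have degree $r\in\{2,3\}$. Its $r$-th derivative is a nonzero alternating $r$-linear form $T$ with $T(a,za,\ldots)=0$. Polarizing gives $T(a,zb,\ldots)=T(za,b,\ldots)$. Hence $T=\Tr\circ T'$, where the alternating $K$-multilinear form $T'$ is defined by $\Tr(zT'(a,b,\ldots))=T(za,b,\ldots)$. Conversely, every quadratic function with a polar form of this kind lies in $\oC_f$. There are $2^{s\binom k2}$ such polar forms. For $k\ge4$ this exceeds $2^n$, and $f$ is not rigid by (Q1).

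Let $k\le3$. Every element of $\Lambda_K^2\F_{2^n}$ is then decomposable, so $B_f$ induces an injective linear map on this space. Thus each bilinear form $\Tr\circ T'$ is a component of $B_f$, and all quadratic members of $\oC_f$ lie in $C_f$. If $h\in\oC_f$ has degree three, then $k=3$ and $T'$ is the determinant in suitable $K$-coordinates. Hence $h=\Tr(x_1x_2x_3)+h_2$ with $h_2$ quadratic. For $z\in K\setminus\F_2$,
$$
\partial_a\partial_{za}h(0)=\Tr\big((z+z^2)a_1a_2a_3\big)+B_{h_2}(a,za).
$$
This has degree three in $a$, so it is not identically zero, a contradiction. By (Q2), $\oC_f=C_f$.

For $k=3$, the form $B_f$ is onto. For $k=2$, the values of $f$ lie in $K$ and $B_f$ maps onto $K$. By (Q3), $4S_f$ equals $G$ or $\F_{2^n}\times K$, respectively.
\end{proof}

\subsection{Dembowski-Ostrom Polynomials and the Sharp Threshold}

Below, $n\to\infty$, and \emph{almost all} means a proportion $1-o(1)$.

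\begin{theorem}\label{thm-DO}
Fix $0<\eps<1$ and let $m=m(n)$.
\begin{itemize}
\item[$(1)$] If $2^{2n-m}\ge(3+\eps)n^2$, then almost all quadratic $(n,m)$-functions are rigid. In particular, almost all DO polynomials over $\F_{2^n}$ are determined by their vanishing flats.
\item[$(2)$] If $2^{2n-m}\le(3-\eps)n^2$ and $m\le3n$, then almost all quadratic $(n,m)$-functions are not determined by their vanishing flats.
\end{itemize}
\end{theorem}

The range $m>3n$ is of no interest here, since almost all quadratic functions then have no vanishing flat. The proof adds the coordinates of $f$ one at a time, and requires four lemmas.

Let $D=\binom n2$, and let $\Omega$ be the $D$-dimensional space of alternating bilinear forms on $\F_2^n$. Let $\cP$ be the set of $2$-dimensional linear subspaces, called \emph{planes}, so that $|\cP|=(q-1)(q-2)/6$. For $W=\langle x,y\rangle\in\cP$, put $\omega(W)=\omega(x,y)$. In this way the planes become distinct nonzero linear functionals on $\Omega$. Sums and ranks of sets of planes refer to these functionals. A \emph{circuit} is a minimal dependent set of planes.

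Let $c_1,c_2,\ldots$ be independent uniform elements of $\Omega$. For a uniformly random quadratic $f$, we may take $B_f=(c_1,\ldots,c_m)$. Define
\begin{gather*}
L_j=\langle c_1,\ldots,c_j\rangle,\qquad Z_j=\{W\in\cP\mid c_1(W)=\dots=c_j(W)=0\},\qquad \mu_j=2^{-j}|\cP|,\\
\wt_j(\omega)=|\{W\in Z_j\mid\omega(W)=1\}|,\qquad d_j=\min_{\omega\in\Omega\setminus L_j}\wt_j(\omega).
\end{gather*}
Note that $\mu_j\ge1$ implies $j\le2n$. The values of $(c_1,\ldots,c_j)$ at two distinct planes are independent and uniform, so
\begin{equation}\label{eqn-var}
\E|Z_j|=\mu_j,\qquad\operatorname{Var}|Z_j|\le\mu_j .
\end{equation}

Finally, put $\phi(\omega)=\E_{W\in\cP}(-1)^{\omega(W)}$. The average of $(-1)^{\omega(x,y)}$ over all pairs $(x,y)$ is $2^{-\rk\omega}$, and exactly $3q-2$ pairs are linearly dependent. Together with the orthogonality of characters, this gives, for large $n$,
\begin{equation}\label{eqn-phi}
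-4/q\le\phi(\omega)\le2^{-\rk\omega},\qquad\E_\omega\phi(\omega)=0,\qquad\E_\omega\phi(\omega)^2=1/|\cP| .
\end{equation}
A form of rank $r$ is a sum of $r/2$ wedge products of linear forms, so there are at most $2^{rn}$ forms of rank $r$.

The first lemma reduces rigidity to the condition $d_m>0$. Its surjectivity argument follows the method of Alon et al.\ \cite{ADMPT} for linear hash functions.

\begin{lemma}\label{lem-red}
If $\mu_m\ge D$, then the probability that $d_m>0$ and $f$ is not rigid is $o(1)$.
\end{lemma}
\begin{proof}
Assume $d_m>0$. By (Q1), the quadratic members of $\oC_f$ lie in $C_f$. If $\oC_f\ne C_f$, then (Q2) gives a member of degree three. Its third derivative is a nonzero alternating trilinear form $T$ with $T(a,\cdot,\cdot)\in L_m$ for all $a$.

Suppose that the forms $T(a,\cdot,\cdot)$ make up a space of dimension $r$. Then $T$ factors through an $r$-dimensional quotient of $\F_2^n$, so there are at most $2^{rn+\binom r3}\le2^{r(n+D/3)}$ choices for $T$. A fixed $r$-dimensional space lies in $L_m$ with probability at most $2^{r(m-D)}$. Hence such a $T$ exists with probability at most $\sum_{r\ge1}2^{r(3n-2D/3)}=o(1)$.

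By (Q3), it remains to show that $B_f$ is onto with probability $1-o(1)$. Choose $t$ with $2n\le2^t<4n$. We generate $B_f$ by starting from a uniform alternating map into $\F_2^{m+t}$ and passing $t$ times to the quotient by a uniform nonzero vector. Let $u_i$ be the proportion of target vectors that are not attained after $i$ steps. Pairwise independence and Chebyshev's inequality give $\E u_0\le1/\mu_{m+t}=O(1/n)$. A coset is missed only if both of its elements are missed, so the conditional expectation of $u_{i+1}$ is at most $u_i^2$.

Put $\xi=n^{-1/4}$ and consider the inequalities $u_i\le\xi^{2^i+i+2}$. By Markov's inequality, the one for $i=0$ fails with probability $O(\xi)$. Given the one for $i$, the next fails with probability at most $\xi^{i+1}$. So with probability $1-O(\xi)$ we have $u_t\le\xi^{2n}<2^{-m}$, which forces $u_t=0$.
\end{proof}

The second lemma already suffices for $m=n$. It uses a potential whose expectation is squared at each step. This device is known from the list decoding of random linear codes \cite{GHSZ,LW} and from linear hashing \cite{JKZ}.

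\begin{lemma}\label{lem-pot}
Uniformly in $0\le j\le 2n$, we have $\Pr(d_j<\mu_j/5)=O(D/\mu_j)$.
\end{lemma}
\begin{proof}
Put $\sigma_0=\phi-1_{\{0\}}+2^{-D}$, and define
$$
\sigma_{j+1}(\omega)=\sigma_j(\omega)+\sigma_j(\omega+c_{j+1}),\qquad\Phi_j=\E_\omega e^{2D\sigma_j(\omega)} .
$$
By \eqref{eqn-phi}, $\sigma_0$ has mean zero and mean square at most $1/|\cP|$, and $\sigma_0\le\frac14+2^{-D}$. The forms with $2D\sigma_0(\omega)>1$ have rank $O(\log n)$. Their total contribution to $\Phi_0$ is therefore at most $2^{O(n\log n)-D}e^{D/2+1}$, which is less than $1/|\cP|$ for large $n$. For the other forms we use $e^x\le1+x+x^2$, valid for $x\le1$. Since $1+x+x^2$ is always positive, we get
$$
\Phi_0\le1+5D^2/|\cP|.
$$

Each $\sigma_j$ has mean zero, so $\ln\Phi_j\ge0$ by Jensen's inequality. For uniform $\omega$, the forms $\omega$ and $\omega+c_{j+1}$ are independent, so $\E(\Phi_{j+1}\mid c_1,\ldots,c_j)=\Phi_j^2$. Jensen's inequality now gives
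$$
\E\ln\Phi_j\le2^j\ln\Phi_0\le5D^2/\mu_j .
$$
By Markov's inequality and \eqref{eqn-var}, we have $\ln\Phi_j\le D/4$ and $|Z_j|\ge0.9\mu_j$, except with probability $O(D/\mu_j)$. When both hold, $e^{2D\sigma_j(\omega)}\le2^De^{D/4}\le e^D$ for every $\omega$. For $\omega\notin L_j$, it follows that
$$
\frac12\ge\sigma_j(\omega)\ge\sum_{b\in\F_2^j}\phi(\omega+b_1c_1+\dots+b_jc_j)=\frac{|Z_j|-2\wt_j(\omega)}{\mu_j}.
$$
Hence $\wt_j(\omega)\ge\mu_j/5$.
\end{proof}

To reach the exact constant, we need to know that near the threshold all subsets of $Z_j$ have almost the largest possible rank.

\begin{lemma}\label{lem-rank}
Fix $R>1$ and $0<\delta<1$, and let $D\le\mu_j\le RD$. With probability $1-o(1)$, every $A\subseteq Z_j$ has rank at least $\min(|A|,D)-2\delta D$.
\end{lemma}
\begin{proof}
We first exclude circuits of size $k\le n^{3/2}$. A circuit has size $k\ge3$, sum zero and rank $k-1$. So the expected number of circuits of size $k$ in $Z_j$ is at most $q^2\mu_j^kp_k$, where $p_k$ is the probability that $k$ independent uniform planes have sum zero.

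For uniform vectors $x_i,y_i$, we have $\Pr(\sum_{i=1}^kx_i\wedge y_i=0)=\E_\omega2^{-k\rk\omega}$, and all $k$ pairs span planes with probability at least $1/2$. There are at most $4\cdot2^{r(n-r)}$ subspaces of dimension $r$, and each lies in the radical of a uniform $\omega$ with probability $2^{-r(n-r)-\binom r2}$. Therefore
$$
p_k\le8\sum_{r=0}^n2^{-\binom r2-k(n-r)}\le
\begin{cases}8(n+1)\,2^{-kn+k(k+1)/2}&\text{if }k\le n,\\ 8(n+1)\,2^{-D}&\text{if }k>n.\end{cases}
$$
Since $\mu_j\le n^3$ for large $n$, we get $q^2\mu_j^kp_k\le n^{O(1)}2^{-n/2}$ uniformly for $3\le k\le n^{3/2}$. So with probability $1-o(1)$, the set $Z_j$ contains no such circuit.

Next, fix an integer $\eta>2R/\delta$. Consider sets of $k\le(1-\delta)D$ planes that have rank exactly $k-\eta$ and contain no circuit of size at most $n^{3/2}$. Once such a set is ordered, its linear relations form the row space of an $\eta\times k$ matrix $H$ of rank $\eta$. All nonzero words of this row space have weight greater than $n^{3/2}$.

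Fix such a matrix $H$. The probability that $k$ independent uniform planes satisfy its relations is
$$
2^{-\eta D}\sum_{\omega_1,\ldots,\omega_\eta\in\Omega}\ \prod_{i=1}^k\phi(H_{1i}\omega_1+\dots+H_{\eta i}\omega_\eta).
$$
Deleting at most $n^{3/2}$ columns does not lower the rank of $H$. So we can greedily choose $2n$ disjoint bases of $\F_2^\eta$ among its columns. We bound the absolute values of the other factors by $1$, and apply H\"older's inequality to the $2n$ products belonging to these bases. After a change of variables in each product, the sum is at most $(\sum_\omega|\phi(\omega)|^{2n})^\eta$. By \eqref{eqn-phi},
$$
\sum_\omega|\phi(\omega)|^{2n}\le\sum_{r\ge0}2^{rn-2rn}+2^D(4/q)^{2n}\le2 .
$$
There are at most $2^{\eta k}$ matrices $H$. Hence the expected number of the sets under consideration that lie in $Z_j$ is at most
$$
\sum_{k\le(1-\delta)D}\frac{|\cP|^k}{k!}\,2^{\eta k}\,2^{\eta-\eta D}\,2^{-j(k-\eta)}
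\le e^{RD}\,2^{\eta(2n+1-\delta D)}=o(1).
$$
A set of nullity at least $\eta$ contains one of nullity exactly $\eta$. So with probability $1-o(1)$, every subset of $Z_j$ of size at most $(1-\delta)D$ has nullity less than $\eta$. The lemma follows.
\end{proof}

The last lemma shows that a lower bound on $d_j$ of order $D$ survives the addition of a coordinate, as long as we stay above the threshold.

\begin{lemma}\label{lem-step}
Fix $1<\rho_0<\rho_1$ and $0<\alpha<1/2$. There is $0<\delta<1/8$ such that, whenever $\rho_0D\le\mu_{j+1}\le\rho_1D$,
$$
\Pr(d_j\ge\alpha D\text{ and }d_{j+1}<\delta D)=o(1).
$$
\end{lemma}
\begin{proof}
Put $\rho=\mu_{j+1}/D$ and $\nu=|Z_j|$, and let $\delta$ be a small constant, to be chosen at the end. By \eqref{eqn-var}, with probability $1-o(1)$ the numbers $\nu$ and $|Z_{j+1}|$ are within $\delta D$ of $2\rho D$ and $\rho D$, respectively. Fix $c_1,\ldots,c_j$ such that $|\nu-2\rho D|\le\delta D$, that $d_j\ge\alpha D$, and that the conclusion of Lemma~\ref{lem-rank} holds. Then the number of forms with prescribed values on a set $A\subseteq Z_j$ is at most
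\begin{equation}\label{eqn-pres}
2^{D-\min(|A|,D)+2\delta D}.
\end{equation}

In what follows, zeros and supports are taken in $Z_j$. Call $c\in\Omega$ \emph{bad} if its number of zeros is within $\delta D$ of $\rho D$, and some $\omega\notin L_j+\langle c\rangle$ is nonzero on fewer than $\delta D$ of these zeros. It suffices to show that only $o(2^D)$ forms are bad. Replacing $\omega$ by $\omega+c$ if necessary, we may assume that $\omega$ is nonzero on at most half of the support of $c$. Then
$$
a:=\wt_j(\omega)=\beta\rho D\quad\text{with}\quad\alpha/\rho_1\le\beta\le\tfrac12+2\delta .
$$
We count the pairs $(\omega,c)$ for a fixed value of $a$. We omit integer roundings, which only contribute factors $2^{o(D)}$.

First count $\omega$ together with a set of $D$ of its zeros. By \eqref{eqn-pres}, the number of choices for $\omega$ is at most
$$
2^{2\delta D}\binom\nu D\Big/\binom{\nu-a}D .
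$$
Given $\omega$, the form $c$ equals $1$ on at least $a-\delta D$ planes in the support of $\omega$, and equals $0$ on at least $(\rho-2\delta)D$ planes outside it. For small $\delta$, both numbers are at least $\beta D$, because $\beta(\rho-1)\ge\alpha(\rho_0-1)/\rho_1$. Count $c$ together with $\beta D$ planes of each kind. Since $2\beta\le1+4\delta$, the bound \eqref{eqn-pres} shows that the number of choices for $c$ is at most
$$
2^{(1-2\beta+6\delta)D}\,\frac{\binom a{\beta D}\binom{\nu-a}{\beta D}}{\binom{a-\delta D}{\beta D}\binom{(\rho-2\delta)D}{\beta D}} .
$$

For $0\le w\le v\le u\le3\rho_1$, Stirling's formula gives $\binom{uD}{wD}/\binom{vD}{wD}=2^{I(u,v,w)D+o(D)}$ uniformly, where
$$
I(u,v,w)=\int_0^w\log_2\frac{u-x}{v-x}\,dx=\ell(u)-\ell(u-w)-\ell(v)+\ell(v-w)
$$
and $\ell(x)=x\log_2x$. The function $I$ is uniformly continuous on this range. Hence the number of pairs $(\omega,c)$ is at most $2^{(J(\rho,\beta)+\gamma(\delta)+o(1))D}$, where $\gamma(\delta)\to0$ as $\delta\to0$, uniformly in $\rho$ and $\beta$, and
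$$
J(\rho,\beta)=I(2\rho,(2-\beta)\rho,1)+I((2-\beta)\rho,\rho,\beta)+1-2\beta .
$$
For $\rho=1$ and every $0<\beta<1$, we have
$$
J(1,\beta)=2+2\ell(1-\beta)-\ell(2-2\beta)+1-2\beta=1 .
$$
For $u>v$ and $0<x<v$, the ratio $(u\rho-x)/(v\rho-x)$ is strictly decreasing in $\rho\ge1$. So $J(\rho,\beta)<1$ for $\rho>1$. By compactness, there is $\kappa>0$ with $J\le1-2\kappa$ on $[\rho_0,\rho_1]\times[\alpha/\rho_1,3/4]$. Choose $\delta$ so small that $\gamma(\delta)<\kappa$. Summing over the $O(D)$ values of $a$, we find at most $2^{(1-\kappa+o(1))D}$ bad forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-DO}]
(1) For large $n$, we have $\mu_m\ge\rho_0D$ with $\rho_0=1+\eps/4$. By Lemma~\ref{lem-red}, it suffices to prove $\Pr(d_m=0)=o(1)$.

Fix $R\ge2$. If $\mu_m\ge RD$, then Lemma~\ref{lem-pot} gives $\Pr(d_m=0)=O(1/R)$. Otherwise, let $j<m$ be the largest index with $\mu_j\ge RD$, so that $m-j\le1+\log_2R$. By Lemma~\ref{lem-pot}, we have $d_j\ge D/5$ except with probability $O(1/R)$. Now apply Lemma~\ref{lem-step} with $\rho_1=R$ to each of the remaining $m-j$ steps, taking the $\delta$ of one step as the $\alpha$ of the next. In both cases,
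$$
\Pr(d_m=0)\le O(1/R)+o(1),
$$
where the implied constant is absolute. Since $R$ is arbitrary, almost all quadratic functions are rigid.

The hypothesis holds for $m=n$ when $n$ is large. Each quadratic $(n,n)$-function is uniquely the sum of a DO polynomial and an affine function, and adding an affine function preserves rigidity. The statement on DO polynomials now follows from Theorem~\ref{thm-rigid}.

(2) Here $\mu_m\le(1-\eps/4)D$ for large $n$. By \eqref{eqn-var}, almost all $f$ have $|Z_m|\le(1-\eps/8)D$. There are at most $2^{2n(1-\eps/8)D}$ sets of planes within this size bound. For each such set $Z$, the quadratic functions with $Z_m=Z$ that are determined by their vanishing flats lie in a single CCZ-class. This class has at most $2^{O(n^2)}$ members, since $G$ has at most that many affine permutations. There are at least $2^{mD}$ quadratic functions, and $m\ge2n-O(\log n)$. So the proportion of determined functions is at most
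$$
o(1)+2^{2n(1-\eps/8)D+O(n^2)-mD}=o(1).
$$
\end{proof}

\section{Concluding remarks}\label{sec5}

We have shown that the partial quadruple system is a complete CCZ-invariant for all bent functions, for all functions of small linearity, and for almost all DO polynomials. The linearity condition is optimal up to a constant factor, and the threshold for quadratic functions is sharp. The following questions are not settled here.
\begin{itemize}
\item[$(1)$] Theorem~\ref{thm-DO} gives no criterion for an individual polynomial, and the bound of Theorem~\ref{thm-lin} cannot be met when $m=n$. Which monomials over $\F_{2^n}$, apart from those of Theorem~\ref{thm-gold}, are rigid?
\item[$(2)$] What is the supremum of the constants $c$ for which $\cL(f)\le c\,2^{n-m}$ implies rigidity? It lies between $1/4$ and $16$.
\item[$(3)$] What happens for quadratic functions in the window $2^{2n-m}=(3+o(1))n^2$, and where is the threshold for functions of a fixed algebraic degree at least three?
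\end{itemize}

\end{document}
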